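\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{alg}{Algorithm}[section]
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof}\ \ }
\def\qed{~~\vrule height8pt width4pt depth0pt\medskip}
\def\pr{{\bf P}}
\def\ex{{\bf E}}
\def\Q{{\bf Q}}
\DeclareMathOperator{\Var}{Var}

\title{Larger induced forests in graphs with few short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $r$-regular graph with sufficiently large girth has an induced forest on at least $0.610$, $0.550$ and $0.504$ of its vertices for $r=5$, $6$ and $7$, respectively. These bounds also improve the best ones known for random regular graphs. The forest is read off from a random orientation in which about half of the vertices have very small out-degree. For large $r$, a second algorithm gives the proportion $(\log r+(1-o(1))\sqrt{\log r\log\log r})/r$, under a weak bound on codegrees and with no assumption on the girth.
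\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ induces a forest exactly when its complement meets every cycle, that is, when the complement is a \emph{decycling set} or \emph{feedback vertex set}. We write $\tau(G)$ for the largest number of vertices in an induced forest of $G$. If $G$ is $r$-regular with $n$ vertices, counting edges gives $\tau(G)\le rn/(2r-2)$. Bau, Wormald and Zhou~\cite{BWZ} showed that random cubic graphs attain this bound asymptotically, and conjectured the same for $r=4$.

Hoppen and Wormald~\cite{HW} proved lower bounds on $\tau(G)/n$ that hold for every $r$-regular graph with large girth. Their algorithm grows trees greedily, and Hoppen~\cite{Hop} improved their bounds by prioritising its steps. For random regular graphs of small degree, the best proved bounds that we know of come from repeatedly deleting a vertex of maximum degree in the 2-core. This algorithm was analysed by Schmidt, Pfister and Zdeborov\'a~\cite{SPZ}. A general method for passing from random regular graphs to graphs with large girth is given in~\cite{HW2}.

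Our main result is the following.

\begin{thm}\label{main}
Let $r\in\{5,6,7\}$. There is $g$ such that $\tau(G)\ge\zeta(r)n$ for every $r$-regular graph $G$ with $n$ vertices and girth at least $g$, where $\zeta(r)$ is given in Table~1.
\begin{center}\rm
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & bound in \cite{HW} & algorithm in \cite{SPZ} & $\zeta(r)$\\ \hline
5 & 0.5269 & 0.589 & {\bf 0.610}\\
6 & 0.4711 & 0.539 & {\bf 0.550}\\
7 & 0.4283 & 0.499 & {\bf 0.504}\\ \hline
\end{tabular}

\medskip Table~1. Lower bounds on $\tau(G)/n$. The third column is rounded.
\end{center}
\end{thm}

For $r=5$ the counting bound is $0.625$, so the theorem closes more than half of the remaining gap. For random regular graphs, the cavity method~\cite{GS} predicts true values of about $0.62$, $0.58$ and $0.54$.

As observed in~\cite{HW}, copies of a graph with maximum degree $r$ can be joined into an $r$-regular graph without creating short cycles. Also, the short cycles of a random regular graph can asymptotically almost surely (a.a.s.) be destroyed by deleting $o(n)$ vertices. This gives the next statement.

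\begin{cor}
Theorem~\ref{main} holds for graphs with maximum degree at most $r$. For $r\in\{5,6,7\}$ and $\delta>0$, a random $r$-regular graph $G$ on $n$ vertices a.a.s.\ satisfies $\tau(G)\ge(\zeta(r)-\delta)n$.
\end{cor}

For large $r$, Shearer's bound for independent sets~\cite{She} gives $\tau(G)\ge(\log r-O(1))n/r$ when $G$ is triangle-free. Rahman~\cite{Rah} proved that local algorithms cannot improve the leading term, even for induced forests. We know of no earlier bound whose second term exceeds the order $\log\log r$. Our second result has a much larger second term and does not assume large girth. It covers, for instance, all graphs without 4-cycles. Logarithms are natural.

\begin{thm}\label{large}
Let $r$ be sufficiently large and put $L=\log r$. Let $G$ have $n$ vertices and maximum degree at most $r$, and suppose that no two vertices have more than $e^{\sqrt L}$ common neighbours. Then $G$ has an induced forest, all of whose components are stars, with at least
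\[
\bigl(L+\sqrt{L\log L}-6\sqrt L\,\bigr)\,\frac nr
\]
vertices.
\end{thm}

One would like to show that graphs with large girth always have induced forests as large, asymptotically, as those of random regular graphs, where the proportion is $(2+o(1))(\log r)/r$ for large $r$~\cite{HPT}. We do not prove this. Nor do we claim an improvement for $r\le4$, or for $r\ge8$ below the range of Theorem~\ref{large}. Simulations of a further heuristic are reported in~\cite{SPZ}; these are not proofs, and we do not claim to exceed them.

The proof of Theorem~\ref{main} is organised as follows. Section~\ref{s:tree} defines a random orientation of the infinite regular tree. Section~\ref{s:ind} gives a finite test for the direction of an edge to be almost independent of distant edges, a property known as non-reconstruction. The test uses the comparison with erasure channels of Polyanskiy and Wu~\cite{PW}, in the manner of~\cite{GP,Gu}. Section~\ref{s:alg} reproduces such an orientation on any graph with large girth, by inserting edges and resampling locally. This idea is due to Efthymiou~\cite{Eft}, and it was carried up to the reconstruction threshold for random graphs by Galanis and Zhang~\cite{GZ1,GZ2}; see also~\cite{SA}. We give a full proof of the form that we need. In Section~\ref{s:main} we keep the vertices of out-degree at most two and break the few cycles among them. Section~\ref{s:large}, which can be read on its own, proves Theorem~\ref{large}.

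\section{A random orientation of the tree}\label{s:tree}

Let $T$ be the infinite $r$-regular tree and put $k=r-1$. We split each edge into two half-edges. A \emph{configuration} $\sigma$ gives each half-edge a sign $\pm1$, where $+1$ means that it points away from its vertex. The signs at a vertex form its \emph{star}, and the number of plus signs is its \emph{out-degree}.

Fix a probability distribution $\pi=(\pi_0,\dots,\pi_r)$ with mean $r/2$. A \emph{random star} is obtained by choosing the out-degree according to $\pi$ and placing the plus signs uniformly. Each individual sign is then uniform on $\{\pm1\}$.

Give one vertex of $T$ a random star and work outwards. Each new vertex receives a random star, conditioned on the two halves of the edge to its parent having opposite signs. Call the resulting law $\mu$. For a subtree $K$, let $\mu_K$ be the law of the stars at the vertices of $K$. When $K$ is finite, $\mu_K$ is the law of independent random stars conditioned on every edge of $K$ having opposite halves. So $\mu$ does not depend on the starting vertex, and it has the following two properties.
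\begin{enumerate}
\item[(M1)] Given the signs of an edge, the configurations on its two sides are independent.
\item[(M2)] If disjoint subtrees $K,K'$ are joined by an edge with halves $h,h'$, then $\mu_{K\cup K'}$ has density $2\cdot{\bf 1}\{\sigma(h)=-\sigma(h')\}$ with respect to $\mu_K\times\mu_{K'}$.
\end{enumerate}

Let $h$ be a half-edge at a vertex $u$. Let $\mathcal F_R$ be generated by the stars that lie on $u$'s side of this edge, at distance at least $R$ from $u$, and put
\[
\epsilon_R=\ex\bigl[\ex[\sigma(h)\mid\mathcal F_R]^2\bigr].
\]
We call $\pi$ \emph{admissible} if $\epsilon_R\to0$ as $R\to\infty$.

\section{An independence lemma}\label{s:ind}

Let $X\in\{\pm1\}$, and let an observation $Y$ with finitely many values have law $P$ if $X=1$ and law $Q$ if $X=-1$. The \emph{contraction} $\eta(P,Q)$ is the supremum of $\Var\ex[X\mid Y]/\Var X$ over all non-constant laws of $X$. Computing $\ex\Var(X\mid Y)$ with $\beta=\pr(X=1)$ gives
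\[
\eta(P,Q)=1-\inf_{0<\beta<1}f(\beta),\qquad
f(\beta)=\sum_{i:\,P(i)Q(i)>0}\frac{P(i)Q(i)}{\beta P(i)+(1-\beta)Q(i)}.
\]
The Cauchy--Schwarz inequality and the convexity of $f$ yield, respectively,
\begin{align}
\eta(P,Q)&\le1-\Bigl(\sum_i\sqrt{P(i)Q(i)}\Bigr)^2,\label{cs}\\
\eta(P,Q)&\le1-f(\beta)+\max\{\beta f'(\beta),\,(\beta-1)f'(\beta)\}\qquad(0<\beta<1).\label{tangent}
\end{align}

In a random star, let $X$ be the sign of one half-edge and let $Y$ count the plus signs among $j$ other specified half-edges. The two conditional laws of $Y$ are
\begin{equation}\label{PQ}
P_j(i)=\sum_d\frac{2d\pi_d}{r}\,\frac{\binom{d-1}{i}\binom{r-d}{j-i}}{\binom kj},\qquad
Q_j(i)=\sum_d\frac{2(r-d)\pi_d}{r}\,\frac{\binom{d}{i}\binom{k-d}{j-i}}{\binom kj}.
\end{equation}
By symmetry, the $j$ signs say no more about $X$ than $Y$ does.

\begin{lemma}\label{test}
Suppose that $\eta(P_j,Q_j)\le\eta_j<1$ for $1\le j\le k$, and that
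\begin{equation}\label{poly}
\sum_{j=1}^k\binom kj\Bigl(\eta_j-\frac jk\Bigr)y^{j-1}<0\qquad\text{for all }y>0.
\end{equation}
Then $\pi$ is admissible.
\end{lemma}

\proof Put $F(x)=\sum_{j=1}^k\binom kjx^j(1-x)^{k-j}\eta_j$. Taking $y=x/(1-x)$ in (\ref{poly}), and using $\eta_k<1$, we see that $F(x)<x$ for $0<x\le1$. Hence the iterates of $F$ starting from $1$ tend to $0$.

Let $x_R$ be the contraction from $X=\sigma(h)$ to the signs on the edges between distances $R-1$ and $R$ from $u$, on $u$'s side of $h$. Put $x_0=1$. By (M1), $\epsilon_R\le x_R$. It is therefore enough to show that $x_R\le x\le1$ implies $x_{R+1}\le F(x)$.

Give $X$ any law, and let $X_1,\dots,X_k$ be the other signs at $u$. The observation defining $x_{R+1}$ is $(Y_1,\dots,Y_k)$, where $Y_i$ comes from the $i$th branch. Given $X_i$, the observation $Y_i$ is independent of everything outside that branch, and the contraction from $X_i$ to $Y_i$ is $x_R$. Let $Y_i'$ independently reveal $X_i$ with probability $x$, and reveal nothing otherwise.

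We replace the $Y_i$ by the $Y_i'$ one at a time. Let $Z$ denote the other $k-1$ observations when $Y_i$ is replaced. As $X_i$ takes only two values, $\ex[X\mid X_i,Z]=\alpha+\gamma X_i$, where $\alpha$ and $\gamma$ depend only on $Z$. Thus
\begin{align*}
\Var\bigl(\ex[X\mid Y_i,Z]\bigm|Z\bigr)&=\gamma^2\Var\bigl(\ex[X_i\mid Y_i,Z]\bigm|Z\bigr)\\
&\le\gamma^2x\Var(X_i\mid Z)=\Var\bigl(\ex[X\mid Y_i',Z]\bigm|Z\bigr).
\end{align*}
So no replacement decreases the variance of the conditional expectation of $X$. After all the replacements we observe a binomial number of the $X_i$, and this variance is at most $F(x)\Var X$. \qed

\section{An algorithm for graphs with large girth}\label{s:alg}

The aim of this section is the following result.

\begin{prop}\label{transfer}
Let $\pi$ be admissible, $\ell\in\mathbb N$ and $\delta>0$. Every $r$-regular graph $G$ with sufficiently large girth has a random configuration whose law on each ball of radius $\ell$ is within total variation distance $\delta$ of the law of $\mu$ on such a ball.
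\end{prop}

Fix $R\ge1$. The basic operation joins two independent samples across an edge. Let disjoint subtrees $K,K'$ of $T$ be joined by $e=uv$, with $u\in K$. Let $B$ consist of the vertices of $K$ at distance less than $R$ from $u$, and define $B'\subseteq K'$ in the same way from $v$. Let $\sigma,\sigma'$ be independent with laws $\mu_K,\mu_{K'}$, and let $a,a'$ be their restrictions to $K\setminus B$ and $K'\setminus B'$.

\begin{lemma}\label{join}
Using extra randomness, one can declare $e$ \emph{accepted} or \emph{rejected}, and produce configurations $\rho,\rho'$ on $K\cup K'$, so that the following hold.
\begin{enumerate}
\item[(i)] Given $\sigma$, the law of $\rho$ is $\mu_{K\cup K'}$ conditioned to equal $a$ on $K\setminus B$. The symmetric statement holds for $\sigma'$ and $\rho'$.
\item[(ii)] If $e$ is accepted, then $\rho=\rho'$, and this configuration extends both $a$ and $a'$.
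\item[(iii)] The probability of rejection is at most $\epsilon_R$.
\end{enumerate}
The decision, and all newly drawn signs, depend on $\sigma,\sigma'$ only through the stars within distance $R$ of $e$.
\end{lemma}

\proof Let $h,h'$ be the halves of $e$, and put $m(a)=\ex[\sigma(h)\mid a]$ and $m'(a')=\ex[\sigma'(h')\mid a']$. Both have mean $0$ and second moment at most $\epsilon_R$. By (M2), the law of $(a,a')$ under $\mu_{K\cup K'}$ has density
\[
Z(a,a')=1-m(a)m'(a')
\]
with respect to the product of its marginals.

Accept $e$ with probability $\min\{1,Z(a,a')\}$. In that case keep $a$ and $a'$, and draw the stars in $B\cup B'$ from $\mu_{K\cup K'}$ conditioned on them. Use the result for both $\rho$ and $\rho'$. If $e$ is rejected, form $\rho$ by keeping $a$, drawing a replacement for $a'$ with density proportional to $(Z(a,\cdot)-1)_+$, and then drawing the stars in $B\cup B'$ from their conditional law. Form $\rho'$ symmetrically.

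Since $Z(a,\cdot)$ has mean $1$, the probability of rejection given $\sigma$ is the mean of $(1-Z(a,\cdot))_+$, which equals the mean of $(Z(a,\cdot)-1)_+$. Given $\sigma$, the restriction of $\rho$ to $K'\setminus B'$ therefore has density $\min\{1,Z\}+(Z-1)_+=Z$. This proves (i), and (ii) is immediate. The probability of rejection is $\ex(mm')_+\le\ex|m|\,\ex|m'|\le\epsilon_R$. The last assertion follows from (M1). \qed

We may assume that $G$ is connected, and we regard $T$ as its universal cover. Colour the edges of $G$ with $N=N(r,R)$ colours so that distinct edges of the same colour are more than $2R+2$ apart. When the girth is large, the lifted colouring of $T$ has the same property. Let $K_i(x)$ be the component of $x$ in the subgraph of $T$ formed by the colours $1,\dots,i$.

Give the vertices and edges of $T$ independent labels, each consisting of countably many independent uniform variables. After round $i$ of the following algorithm, each vertex $x$ holds a configuration $\sigma_i^x$ on $K_i(x)$, called its \emph{view}.

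\begin{alg}\label{alg1}\rm
Let $\sigma_0^x$ be a random star drawn from the label of $x$. For $i=0,\dots,N-1$, do the following.
\begin{enumerate}
\item For each edge $e=uv$ of colour $i+1$, apply Lemma~\ref{join} to $\sigma_i^u$ and $\sigma_i^v$, using the label of $e$.
\item To form $\sigma_{i+1}^x$, start with $\sigma_i^x$ and treat the edges of colour $i+1$ in $K_{i+1}(x)$ in order of distance from $x$. Let $e=uv$ be the current edge, with $u$ nearer to $x$, and let $B\subseteq K_i(u)$ be as in Lemma~\ref{join}. Overwrite the stars in $B$, and add stars on $K_i(v)$, in one of two ways.
\begin{enumerate}
\item If every edge on the path from $x$ to $u$ has been accepted, copy them from the configuration $\rho$ produced for $u$ in Step~1.
\item Otherwise draw them from $\mu$ conditioned on the current stars in $K_i(u)\setminus B$. Use variables reserved for $e$ in the label of the first rejected edge on that path.
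\end{enumerate}
\end{enumerate}
Output: at each vertex $x$, the star of $x$ in $\sigma_N^x$.
\end{alg}

\begin{lemma}\label{views}
The view $\sigma_i^x$ has law $\mu_{K_i(x)}$ and depends only on the labels in $K_i(x)$. If $xy$ is an accepted edge of colour at most $i$, then $\sigma_i^x=\sigma_i^y$.
\end{lemma}

\proof We use induction on $i$, the case $i=0$ being clear. The views in Step~1 are independent, since they lie in different components, so Lemma~\ref{join} applies. The statement about labels is clear from the algorithm.

Consider the treatment of $e=uv$ in Step~2, and let $D$ be the subtree covered so far. In case (a), the current configuration agrees with $\sigma_i^u$ within distance $R$ of $u$. Indeed, by induction and Lemma~\ref{join}(ii), its restriction to $K_i(u)$ differs from $\sigma_i^u$ only near other edges of colour $i+1$, and these are far from $e$. Moreover, $\sigma_i^v$ and the label of $e$ are independent of $\sigma_i^u$, of everything used so far, and of which case occurs.

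By Lemma~\ref{join}(i) and (M1), the new stars therefore have the same conditional law given the past in cases (a) and (b). This law is $\mu$ conditioned on the current stars in $D\setminus B$. So the step turns a sample of $\mu_D$ into a sample of $\mu_{D\cup K_i(v)}$. Each star is overwritten at most once in a round, and hence $\sigma_{i+1}^x$ has the required law.

Now let $xy$ be accepted. The vertices $x$ and $y$ treat every other edge from the same end, in the same case, and with the same random variables. The order of treatment is immaterial, provided that each edge comes after those on the path leading to it, because the overwritten regions are far apart. If $xy$ has colour at most $i$, the two vertices start from the same view. If it has colour $i+1$, they can both treat it first, and then they hold the same configuration by Lemma~\ref{join}(ii). \qed

\noindent{\bf Proof of Proposition~\ref{transfer}}\ \ The view $\sigma_N^x$ has law $\mu$. It agrees with the output on the ball of radius $\ell$ about $x$ unless an edge of that ball is rejected. This has probability at most $r^{\ell+1}\epsilon_R$, which is less than $\delta$ for large $R$.

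By the last assertion of Lemma~\ref{join} and induction on $i$, the restriction of $\sigma_i^x$ to a ball about $x$ depends only on the labels in a larger ball, whose radius is bounded in terms of $i$, $R$ and the first radius. So the output at $x$ depends only on the labels within some distance $d=d(r,R)$ of $x$. The deck transformations act freely on the vertices and edges of $T$. We may thus choose the functions that turn labels into samples once for each orbit, so that the algorithm commutes with these transformations.

Finally, label $G$ independently, lift the labels to $T$, and use the same rule of radius $d$. This defines a configuration on $G$. If the girth exceeds $2(d+\ell)+1$, the lifted labels in each ball of radius $d+\ell$ are independent, and the estimate above holds on $G$. \qed

\section{Proof of Theorem~\ref{main}}\label{s:main}

Let $\varphi(d)=\max\{0,\,1-3/(d+1)\}$, so that $\varphi(d)=0$ for $d\le2$. The next lemma is a degree bound in the spirit of~\cite{Kog}, applied to the 2-core.

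\begin{lemma}\label{core}
Let $H$ have at most $n$ vertices and girth at least $g$. Let $d(v)$ be the degree of $v$ in the 2-core of $H$, or $0$ if $v$ is not in it. Then $H$ has a decycling set of size at most $\sum_v\varphi(d(v))+2n/g$.
\end{lemma}

\proof We delete vertices until the 2-core is empty. No deletion increases $\sum_v\varphi(d(v))$.

Suppose that some cycle has at most two vertices with $d(v)\ge3$. Delete them, or delete any one vertex of the cycle if there are none. The whole cycle then leaves the 2-core, so this happens at most $n/g$ times.

Otherwise, delete a vertex $v$ with $d(v)=\Delta\ge3$ maximum. Each of its $\Delta$ edges in the 2-core leads, through vertices of degree two, to a vertex whose degree is between $3$ and $\Delta$. These $\Delta$ vertices are distinct and differ from $v$, as we are not in the first case. Each of them loses an edge of the 2-core. So the sum decreases by at least $\varphi(\Delta)+\Delta\cdot3/(\Delta(\Delta+1))=1$. \qed

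Assume that $\pi_0=0$, and let $A$ be the set of vertices of out-degree $1$ or $2$. Under $\mu$, the components of $T[A]$ are described by a branching process with two types. Given that a half-edge $h$ has a plus sign, let $x_*$ be the probability that no infinite path in $A$ starts at the opposite endpoint and leads away from $h$. Define $y_*$ in the same way for a minus sign. Then $(x_*,y_*)$ is the vector of extinction probabilities for the generating function $\Phi=(\Phi_1,\Phi_2)$, where
\begin{align*}
\Phi_1(x,y)&=\frac2r\Bigl(\sum_{d\le2}(r-d)\pi_d\,x^dy^{k-d}+\sum_{d>2}(r-d)\pi_d\Bigr),\\
\Phi_2(x,y)&=\frac2r\Bigl(\sum_{d\le2}d\,\pi_d\,x^{d-1}y^{r-d}+\sum_{d>2}d\,\pi_d\Bigr).
\end{align*}
Define
\[
\Lambda(x,y)=\sum_{d=1}^2\pi_d\,\ex\,\varphi\bigl({\bf Bin}(d,1-x)+{\bf Bin}(r-d,1-y)\bigr),
\]
where the two binomial variables are independent.

\begin{prop}\label{bound}
Let $\pi$ be admissible, with $\pi_0=0$ and $\pi_{r-1}>0$, where $r\ge4$. Suppose that $x,y\in[0,1)$ satisfy $\Phi_1(x,y)\ge x$ and $\Phi_2(x,y)\ge y$. Then, for every $\delta>0$, every $r$-regular graph $G$ with $n$ vertices and sufficiently large girth satisfies
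\[
\tau(G)\ge\bigl(\pi_1+\pi_2-\Lambda(x,y)-\delta\bigr)n.
\]
\end{prop}

\proof Each type has no children with positive probability, so the branching process almost surely either dies out or grows without bound. The iterates of $\Phi$ starting from $(x,y)$ therefore converge to $(x_*,y_*)$. They are nondecreasing, so $x\le x_*$ and $y\le y_*$. Consequently $\Lambda(x_*,y_*)\le\Lambda(x,y)$.

For $v\in A$, let $N_\ell(v)$ be the number of edges at $v$ that begin a path of length $\ell$ inside $A$. Under $\mu$, given that $v$ has out-degree $d$, this number decreases as $\ell\to\infty$ to a variable with law ${\bf Bin}(d,1-x_*)+{\bf Bin}(r-d,1-y_*)$. So, for large $\ell$,
\[
\ex\bigl[{\bf 1}_{v\in A}\bigl(1-\varphi(N_\ell(v))\bigr)\bigr]\ge\pi_1+\pi_2-\Lambda(x,y)-\delta/3.
\]
By Proposition~\ref{transfer}, the same holds at each vertex of $G$, with $2\delta/3$ in place of $\delta/3$. If the girth exceeds $\ell$, the degree of $v$ in the 2-core of $G[A]$ is at most $N_\ell(v)$. Apply Lemma~\ref{core} to $G[A]$, with $g>6/\delta$, and take expectations. \qed

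\noindent{\bf Proof of Theorem~\ref{main}}\ \ We use the distributions in Table~2. Each is supported on $\{1,2,r-1,r\}$ and has mean $r/2$.

\begin{center}
\begin{tabular}{|c|cccc|cc|cc|c|}
\hline
$r$&$\pi_1$&$\pi_2$&$\pi_{r-1}$&$\pi_r$&$x$&$y$&$\Phi_1>$&$\Phi_2>$&$\Lambda<$\\ \hline
5&.59775&.02&.049&.33325&.069&.9085&.0691&.9086&.0077\\
6&.5065&.06&.2275&.206&.163&.8888&.1631&.88885&.0162\\
7&.4328&.09&.4532&.024&.2335&.8955&.2337&.89555&.0188\\ \hline
\end{tabular}

\medskip Table~2. Exact parameters, and bounds on $\Phi_1$, $\Phi_2$ and $\Lambda$ at $(x,y)$.
\end{center}

Table~3 lists upper bounds $\eta_j$ on the contractions of the pairs (\ref{PQ}). An entry followed by a number in brackets comes from (\ref{tangent}), with that number as $\beta$. All other entries come from (\ref{cs}).

\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$r$&$\eta_1$&$\eta_2$&$\eta_3$&$\eta_4$&$\eta_5$&$\eta_6$\\ \hline
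5&.2104&.5734 [.285]&.6807 [.61]&.931 [.52]&&\\
6&.1996&.352&.58&.735&.871&\\
7&.1665&.246&.496 [.5]&.61 [.5]&.8&.925\\ \hline
\end{tabular}

\medskip Table~3. Upper bounds on $\eta(P_j,Q_j)$.
\end{center}

For example, when $r=5$ we have $P_2=(.2471,.0472,.7057)$ and $Q_2=(.4822,.4942,.0236)$. Here $f(.285)>.4269$ and $0<f'(.285)<.001$, which gives the entry $.5734$.

For $r=6$ and $r=7$, every $\eta_j$ is less than $j/k$, so (\ref{poly}) holds. For $r=5$, the polynomial in (\ref{poly}), in a variable $t>0$, is
\[
-.1584+.4404\,t-.2772\,t^2-.069\,t^3\le-.1584+.46524\,t-.36\,t^2,
\]
where we used $t(t-.6)^2\ge0$. The quadratic is negative, because $.46524^2<4\cdot.1584\cdot.36$.

By Lemma~\ref{test}, all three distributions are admissible. Table~2 verifies the other hypotheses of Proposition~\ref{bound}, and shows that $\pi_1+\pi_2-\Lambda(x,y)$ is strictly greater than $.610$, $.550$ and $.504$, respectively. \qed

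\section{Proof of Theorem~\ref{large}}\label{s:large}

We first choose an independent set of density almost $L/r$. We then add vertices that have many neighbours in this set, as centres of disjoint stars. Both stages use martingale weights, as in the semi-random method of Johansson~\cite{Joh}; compare~\cite{CJMS} for independent sets in graphs with small codegrees. Throughout, $r$ is large and
\begin{gather*}
\kappa=e^{\sqrt L},\qquad q=\kappa^{-2},\qquad\varepsilon=(\log L)^{-1/2},\\
b=L-3\sqrt L,\qquad\lambda=(1-2\varepsilon)\sqrt{L\log L},\qquad c=b+\lambda,\qquad w_0=c/r.
\end{gather*}
Note that $c=L+\sqrt{L\log L}-5\sqrt L$.

\begin{alg}\label{alg2}\rm
Give each vertex $v$ the weight $w_v=w_0$ and an independent uniform time $t_v\in[0,c]$. Call $v$ \emph{early} if $t_v\le b$, and \emph{late} otherwise. For late $v$, put $s_v=t_v-b$ and $\theta_v=2s_v/(L\log L)$, and call its selected early neighbours its \emph{marks}. A vertex is \emph{frozen} once its weight exceeds $q$ or it has more than $L$ marks. Process the vertices $z$ in order of time, as follows.
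\begin{enumerate}
\item Put $p_z=0$ if $z$ is frozen, and $p_z=w_z$ otherwise. Select $z$ with probability $p_z$.
\item For each later vertex $v$ that was not frozen before this step, let
\[
\psi=\begin{cases}
\theta_v&\text{if $z$ is early, $v$ is late, and they are adjacent,}\\
0&\text{if both are early and they are adjacent,}\\
0&\text{if both are late, and they are adjacent or share a mark,}\\
1&\text{otherwise.}
\end{cases}
\]
Divide $w_v$ by $1-(1-\psi)p_z$. If $z$ was selected, also multiply $w_v$ by $\psi$.
\end{enumerate}
Output: the set of selected vertices.
\end{alg}

The selected early vertices are independent, and so are the selected late vertices. No early vertex is a mark of two selected vertices. Hence the output induces a forest of stars. Given the times, every factor applied to a weight has conditional mean $1$, so the weights are martingales. They are bounded by $2q$.

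\begin{lemma}\label{conc}
Let finitely many martingales $W_i$, with finitely many steps, take values in $[0,B]$ and have constant initial values with sum $S_0\le S$. Suppose that at each step there is a set of at most $m$ indices, determined by the past, outside which no $W_i$ changes. If $0<\delta\le S$, then the final sum exceeds $S_0+\delta$ with probability at most $\exp(-\delta^2/(4mBS))$.
\end{lemma}

\proof Put $\gamma=\delta/(2S)$ and $a=(e^\gamma-1)/B\le\gamma(1+\gamma)/B$. By the inequality of arithmetic and geometric means, applied to the at most $m$ factors that change, $\prod_i(1+aW_i)^{1/m}$ is a supermartingale. It starts at no more than $e^{aS_0/m}$. By convexity, it is at least $\exp(\gamma\sum_iW_i/(mB))$. Now apply Markov's inequality. \qed

Fix a vertex $v$ and its time. We shall show that $v$ is selected with probability at least
\begin{equation}\label{goal}
w_0(1-r^{-6})\ \text{ if $v$ is early},\qquad w_0(1-2L^{-1/6})\ \text{ if $v$ is late}.
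\end{equation}
Averaging over $t_v$ then gives probability at least $(c-2\lambda L^{-1/6}-1)/r\ge(c-\sqrt L)/r$, which proves the theorem. From now on only vertices earlier than $v$ are considered, apart from $v$ itself. Put $s=s_v$ and $\theta=\theta_v$ if $v$ is late, and $s=0$ otherwise.

\medskip\noindent{\it The times.} We have $\int_0^\lambda2t/(L\log L)\,dt=(1-2\varepsilon)^2$. By Hoeffding's inequality, the following hold with probability at least $1-r^{-7}$: the early neighbours of $v$ have total initial weight at most $b+1$; its late neighbours have total initial weight at most $s+1$; and, for each neighbour $y$ of $v$, the sum of $\theta_zw_0$ over the late neighbours $z$ of $y$ is at most $1-3\varepsilon$. We fix times with these properties.

\medskip\noindent{\it Concentration.} Let $X_1$ and $X_2$ be the sums of $p_u$ over the early and the late neighbours $u$ of $v$, respectively. Processing an unfrozen vertex $z$ can change only the weights of neighbours of $z$ or of its marks. By the codegree assumption, at most $m=\kappa(L+1)$ of these are neighbours of $v$.

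For an early neighbour $y$ of $v$ and a late neighbour $z$ of $y$, define a martingale $W_{y,z}$ as follows. Start from $\theta_zw_0$ and apply all the factors that are applied to $w_z$, except those arising when $y$ or a late neighbour of $y$ is processed. Stop if the value exceeds $q$. For fixed $y$, at most $m$ of these martingales change in any step, since the steps that remain involve neither $y$ nor a vertex with mark $y$.

Apply Lemma~\ref{conc} with $B=2q$, $S=2L$ and $\delta=\varepsilon$. Since $mB=2(L+1)e^{-\sqrt L}$, each application fails with probability less than $r^{-10}$. So, with probability at least $1-2r^{-9}$,
\begin{equation}\label{good}
X_1\le b+2,\qquad X_2\le s+2,\qquad\sum_zW_{y,z}\le1-2\varepsilon\ \text{ for every $y$}.
\end{equation}

\noindent{\it A change of measure.} Let $\Q$ have density $w_v/w_0$ with respect to the law of the process, where $w_v$ is the final weight of $v$. The probability that $v$ is selected equals $w_0\,\Q(v\text{ is not frozen})$. The density is at most $r$, so (\ref{good}) fails with $\Q$-probability at most $r^{-7}$.

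On the event (\ref{good}), the weight of $v$ during the early steps is at most
\[
w_0e^{(1+2q)X_1}\le ce^{3-3\sqrt L}<q.
\]
This proves (\ref{goal}) for early $v$.

Now let $v$ be late, and note that $\theta\le2/\sqrt{L\log L}$. Under $\Q$, while $v$ is not frozen, an early neighbour $u$ is selected with conditional probability $\theta p_u/(1-(1-\theta)p_u)$. This lies between $\theta p_u$ and $2\theta p_u$. The number of these selections, minus the sum of their conditional probabilities, is a $\Q$-martingale with variance at most $2\theta\,\ex_{\Q}X_1\le\sqrt L$. By Chebyshev's inequality, its final absolute value is at most $L^{1/3}$, except with $\Q$-probability $L^{-1/6}$.

Assume this and (\ref{good}). Then $v$ is not frozen during the early steps, and its number $j$ of marks satisfies
\[
\theta X_1-L^{1/3}\le j\le2\theta X_1+L^{1/3}<L.
\]
It remains to show that $w_v$ stays below $q$ during the late steps.

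Consider any late step before which $v$ is not frozen. Let $y$ be a mark of $v$, and let $z_1,z_2,\dots$ be the late neighbours of $y$ processed up to and including this step. Under $\Q$, none of them is selected. We claim that
\[
p_{z_i}\prod_{l<i}(1-p_{z_l})\le\frac{W_{y,z_i}}{1-q}.
\]
This is clear if $p_{z_i}=0$ or if $W_{y,z_i}$ was stopped. Otherwise it follows by restoring the omitted factors, which are $\theta_{z_i}/(1-(1-\theta_{z_i})p_y)$ and the numbers $1/(1-p_{z_l})$ for $l<i$. The left sides telescope when summed over $i$, so (\ref{good}) gives $\prod_i(1-p_{z_i})\ge\varepsilon$. Therefore, after the step,
\[
w_v\le w_0\,e^{(1+2q)(X_1+X_2)}\,(\theta/\varepsilon)^j.
\]
We have $\theta/\varepsilon\le2/\sqrt L$ and $\theta X_1=o(\sqrt L)$. With the lower bound on $j$, this gives $j\log(\theta/\varepsilon)\le-sX_1/L+o(\sqrt L)$. Hence
\[
\log w_v\le-L+\Bigl(1-\frac sL\Bigr)(b+2)+s+o(\sqrt L)=-3\sqrt L+o(\sqrt L)<\log q.
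\]
So $v$ is never frozen. This proves (\ref{goal}) for late $v$, and with it Theorem~\ref{large}. \qed

\end{document}
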